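\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cinf}{C^{\infty}(M)}
\newcommand{\X}{\mathfrak{X}(M)}
\newcommand{\Diff}{\mathrm{Diff}_0(M)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cconv}{$\tfrac12 d^2$-convex}
\DeclareMathOperator{\grad}{grad}

\title{The Holonomy of Optimal Mass Transport:\\ An Elementary Proof of Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abdelgalil and Georgiou showed that, on a closed connected Riemannian manifold, diffeomorphic optimal mass transport maps generate a dense subgroup of the identity component of the diffeomorphism group. They showed the same for the flows of horizontal gradient fields of a bracket-generating distribution. We give a short proof of both results that needs only calculus on manifolds. The algebraic step consists of reading off the leading coefficient of a quadratic polynomial. The analytic step is one telescoping estimate, which replaces Thurston's simplicity theorem and the Trotter, commutator, and strong Trotter formulas. The known bounds on the number and depth of Lie brackets are recovered along the way.
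\end{abstract}

\noindent\textbf{Keywords:} Optimal Mass Transport, Gradient Vector Fields, Group of Diffeomorphisms.

\section{Introduction}

Let $(M,g)$ be a connected Riemannian manifold that is closed, i.e., compact and without boundary, and let $d$ be its distance. An Optimal Mass Transport (OMT) map between probability measures $\nu_1,\nu_2$ with smooth positive densities is a minimizer of
\[
\frac12\int_M d\bigl(x,\varphi(x)\bigr)^2\,\mathrm{d}\nu_1(x)
\qquad\text{subject to}\qquad \varphi_\sharp\nu_1=\nu_2 .
\]
McCann \cite{McCann} identified these minimizers as the maps
\[
\exp^g(\grad\phi):x\longmapsto\exp^g_x\bigl(\grad\phi(x)\bigr)
\]
whose potential $\phi$ is \cconv{}. This means that $\phi(x)=\sup_{y}\{\zeta(y)-\tfrac12d(x,y)^2\}$ for some function $\zeta$.

Optimality is usually lost under composition, so transporting a measure around a loop can permute its particles. This is the holonomy of OMT, and it raises the question of which maps such compositions can produce. The linear model is Ballantine's theorem that five symmetric positive definite factors suffice to write any real matrix of positive determinant \cite{Ballantine}. For the identity component $\Diff$ of the diffeomorphism group, Abdelgalil and Georgiou \cite{AG} proved the following (Theorem \ref{thm:opt} below).
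\begin{quote}
On a closed connected Riemannian manifold, finite compositions of diffeomorphic OMT maps are $C^\infty$-dense in $\Diff$.
\end{quote}
They also proved density for the flows of horizontal gradient fields on a sub-Riemannian manifold. Their argument rests on a three-bracket identity, checked by expanding each bracket. It then invokes the Trotter, commutator, and strong Trotter properties of $\Diff$ \cite{Glockner}, Thurston's theorem that $\Diff$ is simple \cite{Thurston}, and Villani's criterion for $\tfrac12d^2$-convexity \cite[Theorem 13.5]{Villani}.

The proof given here uses none of these results. It comes from two observations. First, for $V=\grad\psi$, both entries of the bracket
\[
\bigl[\grad(\phi\,\e^{\lambda\psi}),\ \e^{-\lambda\psi}V\bigr]
\]
are gradients, and the exponentials cancel. What remains is a quadratic polynomial in $\lambda$ with leading coefficient $-2\phi|V|^2V$. Since $\phi$ is arbitrary, brackets of gradients span all vector fields. Second, suppose we follow an isotopy in $k$ steps, each correct to first order. In the frame that moves with the isotopy, the total error is a composition of $k$ maps of size $O(k^{-2})$, and so it tends to the identity. This one fact does the work of all three product formulas and of Thurston's theorem.

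\subsection*{Note on bibliography}
Propositions \ref{prop:bracket} and \ref{prop:full} and Theorems \ref{thm:pot} and \ref{thm:opt} are, up to small strengthenings, the results of \cite{AG}, which is the closest earlier work. From that paper we keep the fields $|V|^2V$, the Leibniz step in Proposition \ref{prop:full}, and the plan of studying the vector fields whose flows lie in the closure. Kazandjian, Mohsen, and Pozzoli \cite{KMP} independently proved that gradient fields generate all vector fields on a compact manifold, using elliptic operators and a theorem of Grabowski. They too pass to diffeomorphisms through Thurston's theorem and product formulas. An approximate version on flat tori and Euclidean spaces is due to Beauchard and Pozzoli \cite{BP}. In a sequel \cite{AG2}, Abdelgalil and Georgiou obtain exact factorization into OMT maps from elliptic theory and the Nash--Moser theorem. That stronger statement is neither used nor reproved here.

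Our tools have classical sources. Conjugating by $\e^{\lambda\psi}$ and taking the top power of $\lambda$ is how one computes a principal symbol. Proposition \ref{prop:steps} is a form of the convergence proof for one-step methods \cite[Section II.3]{HNW}, and time-stepping along an isotopy is also used by DeTurck \cite{DeTurck} to prove density results on spheres. Inequality \eqref{eq:product} is of the type called local $\mu$-convexity, from which Hanusch \cite{Hanusch} derives the strong Trotter property. The convexity of small potentials is known \cite{Villani,Glaudo}, and we include a short proof based on the first-order condition of \cite{McCann}.

\section{Preliminaries}

Let $M$ be a smooth manifold, for now possibly non-compact or with boundary, and let $\X$ be its space of smooth vector fields. Fix a sub-bundle $H\subseteq TM$ with a smooth inner product $g_H$ and norm $|\cdot|$. Sections of $H$ are called \emph{horizontal}. The \emph{horizontal gradient} $\grad_H\psi$ of $\psi\in\Cinf$ is the horizontal field with $g_H(\grad_H\psi,X)=X(\psi)$ for every horizontal $X$. The Riemannian case is $H=TM$.

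An iterated bracket of $\ell$ fields has \emph{depth} $\ell-1$. The distribution $H$ is \emph{bracket-generating} if iterated brackets of horizontal fields span every tangent space, and it has \emph{step at most $r$} if brackets of at most $r$ fields suffice. We will use the Leibniz rule
\begin{equation}\label{eq:leibniz}
[aX,bY]=ab\,[X,Y]+a\,X(b)\,Y-b\,Y(a)\,X,\qquad a,b\in\Cinf .
\end{equation}
Also, if $k$ sections span a vector bundle $E$ at every point, then every section of $E$ is a combination of them with smooth coefficients. This holds because a surjective bundle map $M\times\mathbb{R}^k\to E$ has a smooth right inverse.

When $M$ is closed, we use the $C^\infty$-topology throughout and write $\e^{tX}$ for the flow of $X$. Recall that the diffeomorphisms form a topological group, that they are open in $C^\infty(M,M)$, and that $X\mapsto\e^{X}$ is continuous. A family of maps is \emph{smooth} if it is jointly smooth in the parameters and the point of $M$. An \emph{isotopy} is a smooth family of diffeomorphisms $\varphi_t$, $t\in[0,1]$, with $\varphi_0=\id$. Its \emph{velocity} $X_t$ is defined by $\dot\varphi_t=X_t\circ\varphi_t$. Every element of $\Diff$ is the endpoint of an isotopy. Indeed, the endpoints form a subgroup, and this subgroup is open because, for any Riemannian metric $g$, a map near $\id$ is the endpoint of $t\mapsto\exp^g(tX)$ for a small field $X$.

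\section{Main Results}

We begin with the algebraic step.

\begin{proposition}\label{prop:bracket}
If $M$ admits an immersion $(\psi_1,\dots,\psi_N):M\to\mathbb{R}^N$, then every horizontal field is a sum of $3N$ brackets of pairs of horizontal gradients.
\end{proposition}

\begin{proof}
For $\phi,\psi\in\Cinf$ and $\lambda\in\mathbb{R}$, put $V:=\grad_H\psi$ and
\[
Q(\lambda):=\bigl[\grad_H(\phi\,\e^{\lambda\psi}),\ \e^{-\lambda\psi}V\bigr].
\]
The second entry is the horizontal gradient of $-\lambda^{-1}\e^{-\lambda\psi}$, or of $\psi$ if $\lambda=0$. The first entry equals $\e^{\lambda\psi}A$ with $A:=\lambda\phi V+\grad_H\phi$. By \eqref{eq:leibniz},
\[
Q(\lambda)=[A,V]-\lambda\,A(\psi)\,V-\lambda\,V(\psi)\,A .
\]
Since $A$ is affine in $\lambda$ and $V(\psi)=|V|^2$, this is a quadratic polynomial in $\lambda$ whose $\lambda^2$-coefficient is $-2\phi|V|^2V$. Taking a second difference,
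\begin{equation}\label{eq:difference}
4\,\phi\,|V|^2V=2Q(0)-Q(1)-Q(-1).
\end{equation}
Constants can be moved into the potentials, so $\phi|V|^2V$ is a sum of three brackets of horizontal gradients.

The fields $V_i:=\grad_H\psi_i$ span $H$ at each point, since a horizontal vector orthogonal to all of them is annihilated by every $\mathrm{d}\psi_i$. Hence the fields $|V_i|^2V_i$ span $H$ as well, and every horizontal field has the form $\sum_{i=1}^N\phi_i|V_i|^2V_i$. Apply \eqref{eq:difference} to each term.
\end{proof}

\begin{remark}
The polynomial $Q$ also explains the ``absorption identity'' of \cite{AG}. That identity is what one gets by expanding the two exponentials in power series and collecting the terms in $\lambda^2$.
\end{remark}

The next statement is needed only when $H\neq TM$.

\begin{proposition}\label{prop:full}
If $M$ admits an immersion into $\mathbb{R}^N$ and $H$ has step at most $r$, then every $X\in\X$ is a sum of at most $3N(1+N+\dots+N^{r-1})$ iterated brackets of horizontal gradients, each of depth at most $r$.
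\end{proposition}

\begin{proof}
Keep the fields $V_i$ from the previous proof. For a word $I=i_1\cdots i_\ell$ of length $|I|=\ell\ge1$, let $V_I:=[V_{i_1},[V_{i_2},\dots,V_{i_\ell}]\cdots]$. By the Leibniz and Jacobi identities, a bracket of at most $r$ horizontal fields is a $\Cinf$-combination of the $V_I$ with $|I|\le r$. These fields therefore span $TM$, and $X$ is a $\Cinf$-combination of them. Rewrite each term of length at least two using $a[V_j,V_I]=[aV_j,V_I]+V_I(a)V_j$, and collect terms to get
\[
X=Y+\sum_{1\le|I|\le r-1}[Y_I,V_I]
\]
with $Y$ and all $Y_I$ horizontal. Now apply Proposition \ref{prop:bracket} to these $1+N+\dots+N^{r-1}$ horizontal fields.
\end{proof}

For $r\ge2$, the count in \cite[Proposition 4]{AG} is $3N\bigl(1+\binom N2(1+N+\dots+N^{r-2})\bigr)$. Ours is no larger when $N\ge3$. When $N\le2$, bracket generation forces $H=TM$, and $3N$ brackets suffice.

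We turn to the analytic step.

\begin{proposition}\label{prop:steps}
Let $M$ be closed, and let $\mathcal{S}$ be a closed subset of $\Diff$ that is stable under composition. Let $\varphi_t$ be an isotopy with velocity $X_t$. Suppose that, for some $\delta>0$, there is a smooth family $\gamma_{t,s}\in\mathcal{S}$, $(t,s)\in[0,1]\times[0,\delta]$, with
\[
\gamma_{t,0}=\id,\qquad \partial_s\gamma_{t,s}\big|_{s=0}=X_t .
\]
Then $\varphi_1\in\mathcal{S}$.
\end{proposition}

\begin{proof}
Fix an embedding $\iota:M\to\mathbb{R}^m$ and an integer $\ell\ge1$, and measure the distance of a map $\theta:M\to M$ from the identity by $\rho(\theta):=\|\iota\circ\theta-\iota\|_{C^\ell}$. If $\rho(\theta)\le1$, the derivatives of $\theta$ up to order $\ell$ are uniformly bounded. The chain rule then gives $\|f\circ\theta\|_{C^\ell}\le C\|f\|_{C^\ell}$ for all smooth $f:M\to\mathbb{R}^m$, with $C\geq1$ independent of $f$ and $\theta$. Taking $f=\iota\circ\eta-\iota$ yields $\rho(\eta\circ\theta)\le C\rho(\eta)+\rho(\theta)$. By induction,
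\begin{equation}\label{eq:product}
\rho(\eta_{k-1}\circ\dots\circ\eta_0)\le C\sum_{j=0}^{k-1}\rho(\eta_j)
\qquad\text{whenever the right side is at most }1 .
\end{equation}

For $t+s\le1$, consider the smooth family
\[
\eta_{t,s}:=\varphi_{t+s}^{-1}\circ\gamma_{t,s}\circ\varphi_t .
\]
At $s=0$, the maps $\varphi_{t+s}$ and $\gamma_{t,s}\circ\varphi_t$ have the same value $\varphi_t$ and the same $s$-derivative $X_t\circ\varphi_t$. Hence $\eta_{t,0}=\id$ and $\partial_s\eta_{t,s}|_{s=0}=0$. By Taylor's formula and compactness, $\rho(\eta_{t,s})\le Ks^2$ with $K$ independent of $t$ and $s$.

Take $k$ large, and write $\gamma_j,\eta_j$ for $\gamma_{t,s},\eta_{t,s}$ at $(t,s)=(j/k,1/k)$. Since $\gamma_j=\varphi_{(j+1)/k}\circ\eta_j\circ\varphi_{j/k}^{-1}$, the composition telescopes:
\[
\gamma_{k-1}\circ\dots\circ\gamma_0=\varphi_1\circ(\eta_{k-1}\circ\dots\circ\eta_0).
\]
By \eqref{eq:product}, $\rho(\eta_{k-1}\circ\dots\circ\eta_0)\le CK/k$ once $k\ge CK$. As $\ell$ was arbitrary, the right side converges to $\varphi_1$ in the $C^\infty$-topology. The left side lies in the closed set $\mathcal{S}$.
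\end{proof}

The two steps combine into a density criterion that covers flows and OMT maps at once.

\begin{theorem}\label{thm:pot}
Let $M$ be closed and connected, and let $H$ be bracket-generating. Let $\mathcal{F}\subset\Diff$ be such that every horizontal gradient is the derivative at $s=0$ of a smooth curve $\gamma_s\in\mathcal{F}$, defined for small $|s|$, with $\gamma_0=\id$. Then finite compositions of elements of $\mathcal{F}$ are dense in $\Diff$. In particular, this holds for $\mathcal{F}_{\mathrm{pot}}:=\{\e^{\grad_H\psi}\mid\psi\in\Cinf\}$.
\end{theorem}

\begin{proof}
Let $\mathcal{S}$ be the closure in $\Diff$ of the set of finite compositions. It is stable under composition. Put
\[
\mathfrak{L}:=\{X\in\X\mid \e^{\tau X}\in\mathcal{S}\text{ for all }\tau\in\mathbb{R}\},
\]
a closed subset of $\X$ that is invariant under scaling. If a smooth curve $\gamma_s\in\mathcal{S}$ has $\gamma_0=\id$ and derivative $X$ at $s=0$, then $X\in\mathfrak{L}$: apply Proposition \ref{prop:steps} with $\varphi_t=\e^{t\tau X}$ and $\gamma_{t,s}=\gamma_{\tau s}$. Thus $\mathfrak{L}$ contains the horizontal gradients.

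Let $X,Y\in\mathfrak{L}$. The curve $\e^{sX}\circ\e^{sY}$ shows that $X+Y\in\mathfrak{L}$, so $\mathfrak{L}$ is a closed linear subspace. The pullback $(\e^{sX})^*Y$ has flow $\e^{-sX}\circ\e^{\tau Y}\circ\e^{sX}\in\mathcal{S}$, so it belongs to $\mathfrak{L}$. Therefore
\[
[X,Y]=\lim_{s\to0}\frac{(\e^{sX})^*Y-Y}{s}\in\mathfrak{L}.
\]
If $H=TM$, Proposition \ref{prop:bracket} now gives $\mathfrak{L}=\X$. In general Proposition \ref{prop:full} does, because spanning is an open condition and so the step is bounded on the compact manifold $M$.

Finally, let $\varphi_t$ be any isotopy, with velocity $X_t$. Then $\gamma_{t,s}:=\e^{sX_t}$ lies in $\mathcal{S}$, and Proposition \ref{prop:steps} gives $\varphi_1\in\mathcal{S}$. Hence $\mathcal{S}=\Diff$.
\end{proof}

A composition of elements of $\mathcal{F}_{\mathrm{pot}}$ is the endpoint of a trajectory driven by a piecewise constant potential, which gives the control-theoretic form of the result.

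\begin{corollary}
For $M$ and $H$ as in Theorem \ref{thm:pot}, the states that $\dot\varphi=\grad_H\phi_t\circ\varphi$ can reach from $\id$ with piecewise constant controls $t\mapsto\phi_t\in\Cinf$ are dense in $\Diff$.
\end{corollary}

It remains to check the criterion for OMT maps.

\begin{theorem}\label{thm:opt}
Let $(M,g)$ be a closed connected Riemannian manifold, and let $\mathcal{F}_{\mathrm{opt}}$ consist of the elements of $\Diff$ of the form $\exp^g(\grad\phi)$ with $\phi$ smooth and \cconv{}. Then finite compositions of elements of $\mathcal{F}_{\mathrm{opt}}$ are dense in $\Diff$. In particular, so is the group that $\mathcal{F}_{\mathrm{opt}}$ generates.
\end{theorem}

\begin{proof}
For $\psi\in\Cinf$, the smooth curve $\gamma_s:=\exp^g(s\grad\psi)$ has $\gamma_0=\id$ and derivative $\grad\psi$ at $s=0$, and it lies in $\Diff$ for small $|s|$. By Theorem \ref{thm:pot} with $H=TM$, it suffices to show that $\phi:=s\psi$ is \cconv{} for small $|s|$.

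For $y\in M$, let $\zeta(y)$ be the minimum of $\phi+\tfrac12d(\cdot,y)^2$, attained at some point $z$. Comparison with the value at $y$ gives $\tfrac12d(z,y)^2\le|s|(\max\psi-\min\psi)$. For small $|s|$, independently of $y$, the distance $d(z,y)$ is thus less than the injectivity radius. Then $\tfrac12d(\cdot,y)^2$ is smooth near $z$, with gradient $-(\exp^g_z)^{-1}(y)$ at $z$, and the first-order condition for a minimum reads $y=\gamma_s(z)$. Since $\gamma_s$ is injective, the minimizer for $y=\gamma_s(x)$ is $x$ itself. So the inequality $\phi(x)\ge\zeta(y)-\tfrac12d(x,y)^2$, which holds for all $x$ and $y$, is an equality at $y=\gamma_s(x)$. Hence $\phi$ is \cconv{}.
\end{proof}

\section{Concluding Remarks}

The density of compositions of OMT maps has been reduced to the second difference \eqref{eq:difference} and the triangle-type inequality \eqref{eq:product}. Inverses of the generators are never needed. The only property of OMT maps that enters is that they leave the identity in every gradient direction, so Theorem \ref{thm:pot} applies equally to any other discretization of gradient flows by diffeomorphisms. The argument passes to the closure in an essential way, and it does not give the exact factorization of \cite{AG2}.

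\begin{thebibliography}{99}

\bibitem{McCann} R.~J. McCann. Polar factorization of maps on Riemannian manifolds. \emph{Geom. Funct. Anal.} 11 (2001), 589--608.

\bibitem{Ballantine} C.~S. Ballantine. Products of positive definite matrices. III. \emph{J. Algebra} 10 (1968), 174--182.

\bibitem{AG} M. Abdelgalil and T.~T. Georgiou. The holonomy of optimal mass transport: the smooth case. arXiv:2608.15585, 2026.

\bibitem{Glockner} H. Gl\"ockner. Measurable regularity properties of infinite-dimensional Lie groups. arXiv:1601.02568.

\bibitem{Thurston} W. Thurston. Foliations and groups of diffeomorphisms. \emph{Bull. Amer. Math. Soc.} 80 (1974), 304--307.

\bibitem{Villani} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{KMP} B. Kazandjian, O. Mohsen, and E. Pozzoli. The Lie algebra generated by gradient vector fields. arXiv:2607.26890, 2026.

\bibitem{BP} K. Beauchard and E. Pozzoli. Small-time approximate controllability of bilinear Schr\"odinger equations and diffeomorphisms. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, published online, 2025.

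\bibitem{AG2} M. Abdelgalil and T.~T. Georgiou. A Ballantine-type factorization of diffeomorphisms. arXiv:2609.06180, 2026.

\bibitem{HNW} E. Hairer, S.~P. N{\o}rsett, and G. Wanner. \emph{Solving Ordinary Differential Equations I}, 2nd ed. Springer, 1993.

\bibitem{DeTurck} D. DeTurck. Rotations, shears, and two-generation on spheres. arXiv:2610.27507, 2026.

\bibitem{Hanusch} M. Hanusch. The strong Trotter property for locally $\mu$-convex Lie groups. arXiv:1802.08923.

\bibitem{Glaudo} F. Glaudo. On the $c$-concavity with respect to the quadratic cost on a manifold. arXiv:1802.06366.

\end{thebibliography}

\end{document}
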